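\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}\newcommand{\OO}{\mathcal O}\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\den}{den}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Summary}[Theorem]{Summary}

\title{Elliptic surfaces of genus zero with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
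\maketitle

\begin{abstract}
We prove finiteness theorems of Shafarevich type for properly elliptic surfaces with $p_g=q=0$, including simply connected Dolgachev surfaces. Over any number field, only finitely many of them have a bounded number of multiple fibres and good reduction outside a given finite set, provided that the fibres of odd multiplicity have smooth support and multiplicity at least seven. Over the integers we need no condition on the multiple fibres: only finitely many minimal surfaces of Kodaira dimension one without $(-2)$-curves have a smooth projective model over $\Z$.

\medskip\noindent
\emph{Keywords:} Dolgachev surface; good reduction; Shafarevich conjecture; elliptic fibration; Runge's method.
\quad \emph{MSC:} 14J27; 11G35; 14J28.
\end{abstract}

\section{Introduction}

Smooth projective schemes over rings of integers are scarce, and already for surfaces it is not known how scarce. Sch\"utt constructed Enriques surfaces over the integers of number fields of small degree and left open whether $\Z$ itself is possible \cite{S}. Schr\"oer showed that it is not \cite{Sc}. By Fontaine and Abrashkin, every smooth proper surface over $\Z$ has $p_g=q=0$ \cite{Fo93,Ab90}. Hence a non-rational example must be properly elliptic or of general type. Bernasconi, Martin and Patakfalvi single out both cases as open \cite{BMP}. This paper is concerned with the first.

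Over a general number field one expects finiteness, in the sense of Shafarevich's conjecture. This is known for K3 surfaces by work of Andr\'e, She and Takamatsu \cite{An,She,Ta20}, and for Enriques surfaces by way of their K3 covers \cite{Ta21}. Properly elliptic surfaces with $p_g=q=0$ come next in the classification. They include the Dolgachev surfaces, which have two multiple fibres of coprime multiplicities. These move in ten-dimensional families, but they are simply connected and their period maps are constant.

We call $X$ \emph{of type} $(m_1,\dots,m_k)$ if it is a minimal surface of Kodaira dimension one with $p_g=q=0$ whose geometric multiple fibres are $m_1F_1,\dots,m_kF_k$. Our first result holds over every number field.

\begin{Theorem}\label{thm1}
Fix a number field $K$, a finite set $S$ of primes and an integer $k_0$. There are only finitely many surfaces $X/K$ of some type $(m_1,\dots,m_k)$ with $k\le k_0$ such that
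\begin{enumerate}
\item[(i)] $X$ has a smooth proper model over $\OO_{K,S}$;
\item[(ii)] whenever $m_i$ is odd, $F_i$ is smooth and $m_i\ge7$.
\end{enumerate}
\end{Theorem}

No bound on the $m_i$ is assumed. For Dolgachev surfaces over $\Q$ the smoothness in (ii) follows from $m_i\geq 7$, see Remark \ref{rem:Q}.

The proof compares $X$ with a K3 surface. It breaks down for triple fibres, even over $\Z$, because the K3 surface then has bad reduction at primes which we cannot control. Our second result includes this case.

\begin{Theorem}\label{thm2}
There are only finitely many minimal surfaces of Kodaira dimension one, with all geometric fibres irreducible, which have a smooth projective model over $\Z$.
\end{Theorem}

Here no invariant is fixed in advance. The condition on the fibres says that the surface contains no $(-2)$-curve, and it holds for a general surface of each type. Since a smooth projective model can be blown down to a minimal one over $\Z$ \cite[Thm.~1.1]{BMP}, the results quoted above give:

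\begin{Corollary}
Outside finitely many birational classes, the complex fibre of a smooth projective surface over $\Z$ is rational, or of general type, or properly elliptic with a reducible fibre on its minimal model.
\end{Corollary}

\begin{Remark}
We fall short of deciding whether any properly elliptic surface exists over $\Z$. We do not show that the finite set in Theorem \ref{thm2} is empty, and that theorem says nothing about surfaces with reducible fibres.
\end{Remark}

Theorem \ref{thm2} is proved by Runge's method, which exploits that $\Q$ has a single archimedean place (see \cite{Le,LF} for the method in higher dimension). As in \cite{Sc}, we start from the fact that the Picard scheme is constant. It forces the $240$ minimal sections of the Jacobian to lift through an isogeny at each multiple fibre, and so to have large denominators. On the other hand, the product of the denominators of eight orthogonal sections divides an invariant of the Weierstrass equation. The two estimates are compatible only for bounded coefficients.

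Sections \ref{s:fib} and \ref{s:jac} extend the elliptic fibration over the base ring and describe its Jacobian. In Section \ref{s:bc} we prove Theorem \ref{thm1} by a quadratic base change, modelled on the one used for Enriques surfaces in \cite{Ko,HS,S}. The two estimates occupy Sections \ref{s:den} and \ref{s:roots}, and Section \ref{s:proof} combines them. Type $(2,3)$ serves as a running example.

\begin{Convention}
Finiteness always refers to isomorphism classes over $\bar\Q$. Mordell--Weil lattices are positive-definite. The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ do not depend on the surface.
\end{Convention}

\section{Genus one fibrations in families}\label{s:fib}

Let $X/K$ be of type $(m_1,\dots,m_k)$. Over $\bar K$ it has an elliptic fibration $f\colon X\to\PP^1$ with fibre class $F$. We recall from \cite{Do} and \cite[Ch.~4]{CDL} that $k\ge2$, that each $F_i$ has Kodaira type $I_n$ with $n\ge0$, and that
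\begin{equation}\label{eq:K}
K_X=-F+\sum(m_i-1)F_i,\qquad
\Pic^\tau(X_{\bar K})\cong\ker\Big(\bigoplus_i\tfrac1{m_i}\Z/\Z\to\Q/\Z\Big).
\end{equation}

Let $\XX$ be a smooth proper model over $\OO=\OO_{K,S}$. Its geometric fibres are minimal of Kodaira dimension one \cite[\S9]{KU}, with $b_1=0$ and $\chi(\OO_X)=1$. The Picard scheme of $\XX$ satisfies the valuative criterion of properness, and $G=\Pic^\tau_{\XX/\OO}$ is finite \cite[\S2.3]{BMP}. The next argument is familiar from Enriques surfaces, cf.\ \cite{EHSB}.

\begin{Lemma}\label{lem:flat}
The group scheme $G$ is flat. If it is \'etale, for instance if all $m_i$ are invertible in $\OO$, then $h^{0,1}=h^{0,2}=0$ on all fibres and $\Pic_{\XX/\OO}$ is locally constant.
\end{Lemma}

\begin{proof}
On a closed fibre put $r=h^{0,1}=h^{0,2}$. By deformation theory, a complete local ring of the Picard scheme is the quotient of a relative power series ring in $r$ variables by at most $r$ elements. Its closed fibre is artinian. Hence these elements and a uniformizer form a regular sequence, which gives flatness. By \eqref{eq:K}, the order of $G$ divides $\prod m_i$. If $G$ is \'etale, then $r=0$. The Picard scheme is then \'etale, and locally constant by the valuative criterion.
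\end{proof}

\begin{Lemma}\label{lem:Z}
If $\OO=\Z$, then $G$ is \'etale. Hence the Galois group acts trivially on $\Pic(X_{\bar\Q})$, and every $F_i$ is defined over $\Q$.
\end{Lemma}

\begin{proof}
Let $G_p$ be the $p$-primary part. By \eqref{eq:K}, its non-trivial composition factors as a Galois module are those of the permutation modules over $\F_p$ on the sets $\{i: p^j\mid m_i\}$, $j\geq 1$. So they form a set closed under duality.

Let $p\ge5$. By Raynaud \cite[\S3]{Ra74}, tame inertia at $p$ acts on the composition factors through products of fundamental characters with exponents in $\{0,1\}$. The inverse of a non-trivial such product has exponents in $\{p-2,p-1\}$. Hence all the characters are trivial. Since $1<p-1$, a finite flat group scheme over $\Z_p^{\rm nr}$ is determined by its generic fibre, and it follows that $G_p$ is \'etale.

For $p=2,3$, every finite flat commutative $p$-group scheme over $\Z$ is an extension of a constant group by a diagonalizable one \cite{Fo85,Ab87}. If $G_p$ is not \'etale, it therefore contains $\mu_p$. As $H^2_{\text{\'et}}(\operatorname{Spec}\Z,\Z/p)=0$, this yields an \'etale cover of $\XX$ of degree $p$ with geometrically connected generic fibre. The cover is smooth and proper over $\Z$ and has $\chi=p$, so $p_g>0$. This contradicts \cite{Fo93,Ab90}.

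The last assertions follow from Minkowski's theorem and $h^0(F_i)=1$.
\end{proof}

\begin{Proposition}\label{prop:fib}
Assume that $\OO$ is principal, $G$ is \'etale and all $F_i$ are defined over $K$. Then $f$ extends to a flat morphism $\XX\to\PP^1_\OO$ with the following properties.
\begin{enumerate}
\item[(i)] There are disjoint sections $v_i$ of $\PP^1_\OO$ with $f^*v_i=m_i\FF_i$.
\item[(ii)] On every geometric fibre, $f$ is the canonical genus one fibration. Its multiple fibres are the $m_i\FF_i$, and they are tame.
\end{enumerate}
In particular, $R^1f_*\OO_\XX\cong\OO_{\PP^1}(-1)$, and $N_i=\OO_{\FF_i}(\FF_i)$ has exact order $m_i$ on every fibre.
\end{Proposition}

\begin{proof}
Let $X_0$ be a closed geometric fibre. Since $H^1(\OO_{X_0})=0$, its genus one fibration has base $\PP^1$ and only tame multiple fibres \cite{BM}. There are at least two of them because the canonical class is nef. By Lemma \ref{lem:flat}, specialization identifies the Picard groups of $X_{\bar K}$ and $X_0$.

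Let $D$ be a class numerically proportional to $K_X$. Then $\chi(D)=1$ and $p_g=0$, so on either surface exactly one of $D$ and $K_X-D$ is effective. By semicontinuity, $D$ is effective on $X_{\bar K}$ if and only if it is effective on $X_0$.

On either surface, the monoid of these effective classes is generated by the divisors $F_i$ underlying the multiple fibres. These are its indecomposable elements. Moreover, $m_i$ is the least integer such that $m_iF_i$ has a second expression in the generators, and then $m_iF_i=F$. Thus $F_i$, $m_i$ and $F$ agree on the two surfaces.

It follows that $h^0(F_i)=1$ and $h^0(F)=2$ on all fibres, and that $|F|$ is everywhere free of base points. Cohomology and base change now gives $\FF_i$ and $f$. The remaining statements can be checked on the fibres.
\end{proof}

\section{The Jacobian}\label{s:jac}

The Jacobian $J\to\PP^1$ of $f$ is a rational elliptic surface. Its fibres have the same Kodaira types as those of $X$, up to multiplicity. We first explain how to recover $X$.

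\begin{Lemma}\label{lem:rec}
Consider a set of surfaces for which $k$ and the $m_i$ are bounded. If the triples $(J,v_i,v_j)$ with $i\ne j$ fall into finitely many isomorphism classes, then so do the surfaces.
\end{Lemma}

\begin{proof}
The surface $J$ has at least two singular fibres. If it has exactly two, then both are additive, so neither lies over $v_1$. Hence only finitely many automorphisms of $\PP^1$ fix $v_1$ and preserve the singular locus. This leaves finitely many tuples $(J,v_1,\dots,v_k)$. The Tate--Shafarevich group of $J_{\bar\Q}$ vanishes. By Ogg--Shafarevich theory, $X_{\bar\Q}$ is therefore determined by its local invariants at the $v_i$, and these are $m_i$-torsion elements of groups $(\Q/\Z)^r$ with $r\le2$.
\end{proof}

Now assume the hypotheses of Proposition \ref{prop:fib}. Fix a multiple fibre and drop its index. The group scheme
\[
E=\Pic^0_{\FF/\OO}
\]
is the smooth locus of a Weierstrass cubic. Indeed, \'etale locally $\FF$ has a section through its smooth locus, and we may contract the fibre components which do not meet it. The section $N\in E(\OO)$ has exact order $m$ on every fibre.

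\begin{Lemma}\label{lem:jac}
Let $\OO=\Z$. Then $J$ has a Weierstrass equation
\begin{equation}\label{eq:W}
y^2=x^3+Ax+B,\qquad A=-27c_4,\quad B=-54c_6,
\end{equation}
with forms $c_4,c_6\in\Z[s,t]$ of degrees $4$ and $6$, such that the following hold.
\begin{enumerate}
\item[(i)] Represent $v$ by a primitive vector in $\Z^2$. Then $c_4(v),c_6(v)$ are the invariants of $E_\Q/\langle N\rangle$, for the differential which pulls back to a generator of the invariant differentials of $E$ over $\Z$.
\item[(ii)] Every $P\in J(\bar\Q(t))$ is defined over $\Q(t)$. If $F_i$ is irreducible, then $P(v)$ is the image of a point of $E(\Q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the open subset of $\PP^1_\Z$ over which $f$ has geometrically integral fibres. There $\Pic^0_{\XX/\PP^1}$ is the smooth locus of a Weierstrass cubic with Lie algebra $R^1f_*\OO_\XX=\OO_{\PP^1}(-1)$. Its invariants are sections $c_4,c_6$ of $\OO_{\PP^1}(4)$ and $\OO_{\PP^1}(6)$.

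Over $\Q$, the identity component of the N\'eron model of $J$ is the quotient of $\Pic^0_{X/\PP^1}$ by the \'etale subgroup coming from vertical divisors \cite{Ra70}, \cite[\S9.5]{BLR}. The two groups have the same Lie algebra, so $c_4,c_6$ are regular on $\PP^1_\Q$ as well. What remains has codimension two in $\PP^1_\Z$. Thus $c_4,c_6\in\Z[s,t]$.

The powers $N,\dots,N^{m-1}$ have no cohomology on any fibre. Hence $\Pic^0(m\FF)=E$, and
\[
v^*R^1f_*\OO_\XX=H^1(\OO_{m\FF})=H^1(\OO_\FF)=\operatorname{Lie}E
\]
as $\Z$-modules. Over $v$, the \'etale subgroup is $\langle N\rangle$. This proves (i).

By Tsen's theorem, $P$ is the class of a line bundle of degree zero on the generic fibre of $X_{\bar\Q}$. Extend it to $X_{\bar\Q}$. Its class is Galois-invariant by Lemma \ref{lem:Z}, so $P$ is rational. If $F_i$ is irreducible, the restriction to $F_i$ lies in $E(\Q)$ and maps to $P(v)$.
\end{proof}

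Over $\Z$ the pair $(E,N)$ has a normal form. Put $N=(0,0)$ on an equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x,\qquad a_j\in\Z .
\]
If $m=2$, then $a_3=0$. As $N$ is a smooth point modulo every prime, $a_4=\pm1$.

If $m\ge3$, then $2N\ne0$ modulo every prime, so $a_3$ is a unit. We may take $a_3=1$ and $a_4=0$. Then $-2N=(-a_2,0)$, and $m=3$ means $a_2=0$.

If $m\ge4$, then $3N\neq0$ modulo every prime, so $a_2=\pm1$. Further, $4N=0$ if and only if $a_1a_2=1$. This holds either over $\Q$ or modulo no prime, so $a_1a_2\in\{0,1,2\}$.

We write $\xi$ for the $x$-coordinate on $E/\langle N\rangle$ given by V\'elu's formulae \cite{Ve}. They preserve the differential and $b_2=a_1^2+4a_2$.

\begin{Summary}\label{sum}
Over $\Z$, each multiple fibre falls into one of three cases.
\begin{itemize}
\item $m=2$: here $E$ is $y^2=x^3+\frac b4x^2+\varepsilon x$ with $b=b_2\in\Z$ and $\varepsilon=\pm1$. We have $\xi=x+\varepsilon/x$, and the quotient is $\eta^2=(\xi+\frac b4)(\xi^2-4\varepsilon)$.
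\item $m=3$: here $E$ is $y^2+axy+y=x^3$ with $a\in\Z$. We have $\xi=x+a/x+1/x^2$, and the quotient is $\eta^2=4\xi^3+a^2\xi^2-18a\xi-4a^3-27$.
\item $m\ge4$: here $(E,N)$ is given by one of six equations, all non-singular over $\Q$.
\end{itemize}
The coordinate $x$ of \eqref{eq:W} takes the value $36\xi+3b_2$ at $v$. The multiplicities are bounded. Moreover $k\le3$, since the $v_i$ are distinct in $\PP^1(\F_2)$.
\end{Summary}

\begin{Example}[type $(2,3)$]\label{ex1}
Place the triple fibre at $(1,0)$ and the double fibre at $(0,1)$. Then
\[
c_4=(a^4+216a)s^4+\dots+(b^2+192\varepsilon)t^4 .
\]
The triple fibre degenerates at the primes dividing $a^3-27$, and nothing so far bounds $a$ or $b$.
\end{Example}

\section{Base change construction}\label{s:bc}

We shall use the following form of Shafarevich's conjecture, due to Takamatsu \cite{Ta20}: for given $K$ and $S$, there are only finitely many K3 surfaces $Y/K$ such that $H^2(Y_{\bar K},\Q_\ell)$ is unramified outside $S$.

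\begin{Proposition}\label{prop:K3}
Fix $K$, $S$ and two integers $m,m'$, each even or at least $7$. Consider surfaces with a model as in Proposition \ref{prop:fib} and with multiple fibres of multiplicities $m,m'$ over $v,v'$. Assume that these two fibres have smooth support if their multiplicity is odd. Then the triples $(J,v,v')$ fall into finitely many isomorphism classes.
\end{Proposition}

\begin{proof}
We may enlarge $S$ so that it contains the primes dividing $2mm'$, and we take $\ell=2$.

Suppose that $m$ is odd. The fibres of $E$ contain a point of order $m$, so they are not additive. Thus $E_K$ is semistable outside $S$, and $N$ lies on the identity component of its N\'eron model. The point $(E,N)\in X_1(m)(K)$ is therefore $S$-integral with respect to the cusps where $N$ generates the component group of an $m$-gon. There are $\varphi(m)/2\ge3$ such cusps, so Siegel's theorem leaves finitely many pairs $(E,N)$. Add their bad primes to $S$. Then $E$ is proper over $\OO$, so $\FF$ is smooth over $\OO$. The same applies to $m'$.

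Choose a coordinate $t$ with $v=0$ and $v'=\infty$, and let $\XX'$ be the normalized pull-back of $\XX$ under $t=\tau^2$. The cover $\XX'\to\XX$ is \'etale along a fibre of even multiplicity. Along a fibre of odd multiplicity it is branched over the smooth divisor $\FF$. Hence $\XX'$ is smooth and proper over $\OO$.

Let $X'$ be the generic fibre, and $Y$ the Jacobian of its fibration over the $\tau$-line. Then $Y$ is a quadratic base change of $J$ ramified at two fibres of type $I_n$, $n\ge0$. So it is a K3 surface, and $b_2(X')=22$.

The Galois action on $\NS(X'_{\bar K})\otimes\Q$ is unramified outside $S$ and has finite image of bounded order. By Hermite's theorem, it becomes trivial over an extension of $K$ which does not depend on $X$. Replace $K$ by this extension. All components of reducible fibres of $X'$ are then defined over $K$.

The component groups of the N\'eron model are computed from the intersection matrices of these fibres \cite[\S9.6]{BLR}, so they have trivial Galois action. An automorphism of a Kodaira fibre diagram which fixes the simple components is trivial. Hence the components of the reducible fibres of $Y$ are defined over $K$ too.

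In the second cohomology of both $X'$ and $Y$, the orthogonal complement of the fibre components and a multisection is $H^1(\PP^1_{\bar K},j_*\mathbb V)$. Here $\mathbb V$ is the local system of first cohomology groups of the smooth fibres, which is the same for both surfaces. It follows that $H^2(Y_{\bar K},\Q_\ell)$ is unramified outside $S$. By Takamatsu's theorem there are finitely many $Y$.

Each $Y_{\bar\Q}$ has finitely many elliptic fibrations up to automorphism \cite{St}. Each of these has at least three singular fibres, so only finitely many involutions of the base preserve it. Such an involution has finitely many lifts preserving the zero section. The lift determines $J$, and the fixed points on the base determine $v$ and $v'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Each $F_i$ is defined over a field of degree at most $k_0$ over $K$. Over this field, $\Pic^0(F_i)$ is an elliptic curve or a one-dimensional torus with a point of order $m_i$. Merel's theorem \cite{Me} bounds $m_i$ in the first case. In the second case a quadratic extension contains the $m_i$-th roots of unity, which bounds $m_i$ again.

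Add to $S$ all primes dividing a possible multiplicity. By Lemma \ref{lem:flat}, the Galois action on the set of multiple fibres is then unramified outside $S$. By Hermite's theorem we may assume that it is trivial, and we may also assume that $\OO$ is principal. Now apply Proposition \ref{prop:K3} to every pair of multiple fibres, and conclude by Lemma \ref{lem:rec}. \hfill$\Box$

\begin{Remark}\label{rem:Q}
On a Dolgachev surface over $\Q$ the two multiplicities are distinct, so both $F_i$ are defined over $\Q$. A one-dimensional torus over $\Q$ has no rational point of odd order greater than $3$. Hence $F_i$ is smooth whenever $m_i\ge5$ is odd.
\end{Remark}

\section{Denominators at a multiple fibre}\label{s:den}

From now on $X$ has a smooth projective model over $\Z$, and all its fibres are irreducible. The Mordell--Weil lattice of $J$ is then $E_8$. Its $240$ roots $\alpha$ correspond to the sections $P_\alpha=(x_\alpha,y_\alpha)$ of \eqref{eq:W} given by forms of degrees $2$ and $3$ \cite{SSh}. These sections are disjoint from the zero section, and they are rational by Lemma \ref{lem:jac}. Put
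\[
\ell(\alpha)=\tfrac12\log\den(x_\alpha)\ge0,\qquad
\bar\ell=\frac1{240}\sum_\alpha\ell(\alpha),
\]
where $\den$ is the least common denominator of the coefficients. For a multiple fibre as in Summary \ref{sum}, put
\[
h=\tfrac12\log\max(1,|b_2|).
\]

\begin{Proposition}\label{prop:den}
At a fibre of multiplicity $m$ over $v$, we have
\begin{enumerate}
\item[(i)] $|x_\alpha(v)|\ll e^{2h}+e^{2\ell(\alpha)/(m-1)}$ for every root $\alpha$;
\item[(ii)] $(m-1)\,h\le\frac52\bar\ell+O(1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:jac}, $P_\alpha(v)$ is the image of a point $Q=(x,y)\in E(\Q)\setminus\langle N\rangle$. Let $\xi$ be its V\'elu coordinate. We claim that
\begin{equation}\label{eq:runge}
|\xi|\ll\den(\xi)^{1/(m-1)}\ll e^{2\ell(\alpha)/(m-1)} .
\end{equation}
The second inequality holds because $x_\alpha(v)=36\xi+3b_2$. The same formula shows that \eqref{eq:runge} implies (i).

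If $m=2$, write $x=r/r'$ in lowest terms. Then $\xi=(r^2+\varepsilon r'^2)/rr'$ has denominator $|rr'|$, and $|\xi|\le2|rr'|$.

If $m=3$, put $y'=-y-ax-1$, so that $yy'=-x^3$. The numerators of $y$ and $y'$ are coprime, and their denominators are the same cube. Hence
\[
y=X^3/Z^3,\quad y'=Y^3/Z^3,\quad x=-XY/Z^2,\qquad X^3+Y^3+Z^3=aXYZ,
\]
with pairwise coprime non-zero integers $X,Y,Z$. Substituting gives
\[
-\xi=\frac{XY}{Z^2}+\frac{YZ}{X^2}+\frac{ZX}{Y^2}.
\]
This has denominator $(XYZ)^2$, and $|\xi|\le3|XYZ|$.

If $m\ge4$, then $\xi$ is one of finitely many rational functions of $x$ of degree $m$. Suppose that $|\xi|$ is large. After translation by a multiple of $N$, the point $Q$ is close to the origin in $E(\R)$, so $|x|\asymp|\xi|$. Comparing the Weil heights of $\xi$ and $x$ gives
\[
\den(\xi)\,|\xi|\gg|x|^m\gg|\xi|^m .
\]
This proves \eqref{eq:runge} in all cases.

For (ii) we may assume that $h$ is large, so $m\in\{2,3\}$. The quotient curve is then a Tate curve $\C^*/q^\Z$ with $q$ small. Its $j$-invariant shows that $|q|\asymp e^{-4h}$ for $m=2$ and $|q|\asymp e^{-3h}$ for $m=3$. For $|q|^{1/2}\le|z|\le1$ we have
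\begin{equation}\label{eq:tate}
\xi(z)=\kappa\Big(\frac z{(1-z)^2}+O(|q|^{1/2})\Big),\qquad|\kappa|\asymp e^{2h}.
\end{equation}
Indeed, $\xi$ is an affine function of Tate's coordinate. The additive constant is absorbed in the error term, because the points $z=\pm q^{1/2}$ correspond to the two small roots of the cubics in Summary \ref{sum}. These roots have size $\asymp e^{2h}|q|^{1/2}$.

Consider the homomorphism $E_8\to\R/\Z$ given by specializing at $v$ and applying $z\mapsto\log|z|/\log|q|$. Let $\pi(\alpha)\in[0,\frac12]$ be the distance from the image of $\alpha$ to $0$. By \eqref{eq:tate}, either $h(1-2\pi(\alpha))=O(1)$, or
\[
|\xi|\gg e^{2h}|q|^{\pi(\alpha)}\gg e^{2h(1-2\pi(\alpha))}.
\]
In both cases \eqref{eq:runge} and $\ell(\alpha)\geq 0$ give
\begin{equation}\label{eq:pos}
\ell(\alpha)\ge(m-1)\,h\,(1-2\pi(\alpha))-O(1).
\end{equation}

The ten distances between five points of $\R/\Z$ have sum at most $3$. To see this, cut the circle into two random halves. A pair at distance $\pi$ is separated with probability $2\pi$, and no cut separates more than six pairs. So the mean of $\pi$ over any subsystem $A_4$ is at most $3/10$. The Weyl group is transitive on roots, so the same holds for the mean over $E_8$. Averaging \eqref{eq:pos} yields $\bar\ell\ge\frac25(m-1)h-O(1)$.
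\end{proof}

\section{Root configurations}\label{s:roots}

Two kinds of subsystems of $E_8$ will enter. A subsystem $A_4$ controls the size of the Weierstrass equation. The equation in turn controls the denominators along a \emph{frame}, by which we mean a set of eight mutually orthogonal roots.

\subsection{Subsystems of type $A_4$}

The following is an explicit form of the description of five-pointed curves of genus one by Lekili and Polishchuk \cite{LP}.

\begin{Lemma}\label{lem:A4}
Let $M_0,M_\infty\in\R$. Suppose that all roots $\alpha$ of some subsystem $A_4$ satisfy
\[
|x_\alpha(1,0)|\ll e^{2M_0},\qquad|x_\alpha(0,1)|\ll e^{2M_\infty}.
\]
Then $A(e^{-M_0}s,e^{-M_\infty}t)$ and $B(e^{-M_0}s,e^{-M_\infty}t)$ have coefficients $O(1)$.
\end{Lemma}

\begin{proof}
Write the sections as $P_{ij}=(x_{ij},y_{ij})$, with $1\le i\ne j\le5$ and $P_{ij}+P_{jk}=P_{ik}$. The points $P_{ij},P_{jk},P_{ki}$ are collinear, and the slope of their line satisfies
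\[
\lambda_{ijk}^2=x_{ij}+x_{jk}+x_{ki}.
\]
Thus $\lambda_{ijk}$ is a linear form in $s,t$, with coefficients $\ll e^{M_0}$ and $\ll e^{M_\infty}$. It suffices to express $A$ and $B$ as fixed homogeneous polynomials of degrees $4$ and $6$ in these slopes.

Solving the ten equations gives
\[
6x_{12}=2\big(\lambda_{123}^2+\lambda_{124}^2+\lambda_{125}^2+\lambda_{345}^2\big)-\sum\lambda_{ijk}^2,
\]
where the last sum runs over the other six triples. The same holds for each $x_{ij}$. Next,
\[
2y_{12}=(y_{12}-y_{23})+(y_{12}-y_{24})+(y_{23}-y_{42}),
\]
and each bracket is a slope times a difference of two $x$-coordinates. Finally, let $y=\lambda x+\nu$ be the line through $P_{12},P_{23},P_{31}$. Then $A=\sigma_2+2\lambda\nu$ and $B=\nu^2-\sigma_3$, where the $\sigma_i$ are the elementary symmetric functions of $x_{12},x_{23},x_{31}$.
\end{proof}

\subsection{Frames}

\begin{Proposition}\label{prop:frame}
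Suppose that $A(e^{-M_0}s,e^{-M_\infty}t)$ and $B(e^{-M_0}s,e^{-M_\infty}t)$ have coefficients $O(1)$. Then every frame $\Sigma$ satisfies
\[
\sum_{\alpha\in\Sigma}\ell(\alpha)\le2(M_0+M_\infty)+O(1).
\]
\end{Proposition}

\begin{proof}
Let $\A^{12}_\Q$ be the space of pairs $(A,B)$. Let $U$ be the open subset defining rational elliptic surfaces with irreducible fibres. The isometries from $E_8$ to the Mordell--Weil lattice form a geometrically connected $W(E_8)$-torsor over $U$ \cite{Sh}. Let $V$ be the normalization of $\A^{12}$ in this torsor.

The variety $V$ is normal and finite over $\A^{12}$, and $\mathrm{GL}_2$ acts on it by substitution in $(s,t)$. It is an affine cone, so its units are constant. By Lemma \ref{lem:jac}, our surface $J$ defines a point $z\in V(\Q)$ above $U$.

\emph{Step 1: an invariant attached to $\Sigma$.} For $0\neq\gamma\in E_8$, the coordinates $x_\gamma,y_\gamma$ of the corresponding section are rational functions on $V\times\A^2$. Let $2D_\gamma$ be the polar divisor of $x_\gamma$, and put $D_0=0$.

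At each point of codimension one of $V\times\A^2$, all sections reduce to smooth points of the cubic. For a divisor pulled back from $V$, the reduced cubic is itself smooth. For the other divisors, use that the generic Weierstrass surface is smooth. The usual formulae therefore give, for non-zero $\gamma\neq\pm\gamma'$,
\[
\operatorname{div}(x_\gamma-x_{\gamma'})=D_{\gamma+\gamma'}+D_{\gamma-\gamma'}-2D_\gamma-2D_{\gamma'},\qquad
\operatorname{div}(y_\gamma)=D_{2\gamma}-4D_\gamma .
\]
So the class of $D_\gamma$ in $\operatorname{Cl}(V)\otimes\Q$ is a quadratic form in $\gamma$. That is, it depends linearly on $\gamma\otimes\gamma$.

For a root $\alpha$, the divisor $D_\alpha$ is pulled back from $V$ and does not meet the preimage of $U$. The sum over all roots is $W(E_8)$-invariant, so a multiple of it comes from $\A^{12}$ and is principal. Since
\[
\sum_{\text{all roots}}\alpha\otimes\alpha=30\sum_{\alpha\in\Sigma}\alpha\otimes\alpha,
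\]
there are an integer $r>0$ and a regular function $I$ on $V$ with
\[
\operatorname{div}I=r\sum_{\alpha\in\Sigma}D_\alpha .
\]
This divisor is $\mathrm{GL}_2$-stable, so $I(g\cdot z)=\det(g)^eI(z)$ for some $e$.

\emph{Step 2: $e=2r$.} We restrict to Shioda's family \cite{Sh}, \cite{SSh}
\[
y^2=x^3+\Big(\sum_{i=0}^3p_it^i\Big)x+t^5+\sum_{j=0}^3q_jt^j .
\]
Its parameter is $u\in E_8\otimes\C$, and $p_i,q_j$ are invariant polynomials in $u$ of degrees $20-6i$ and $30-6j$. Off the root hyperplanes, all fibres are irreducible and
\[
x_\alpha=\alpha(u)^{-2}t^2+\text{lower terms}.
\]
This defines a morphism $\C^8\to V$.

At a general point of a root hyperplane, the Weierstrass surface has a single node, which lies in a fibre with $t\neq\infty$. The space $\A^{12}$ is versal for this node. So near the image point, $V$ is a double cover branched along a smooth divisor, and is smooth. By Weil's extension theorem, each $P_\alpha$ extends there to a morphism into the smooth locus, away from the fibre containing the node. Thus $D_\alpha$ is the preimage of the zero section, and its pull-back can be computed at $t=\infty$. It is the reduced hyperplane $\alpha(u)=0$.

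Hence $I$ restricts to a non-zero constant times $\prod_{\alpha\in\Sigma}\alpha(u)^r$. Replacing $u$ by $cu$ multiplies this by $c^{8r}$. It acts on $(A,B)$ as $\operatorname{diag}(c^5,c^{-1})$, of determinant $c^4$. So $e=2r$.

\emph{Step 3: comparison.} For each $\alpha\in\Sigma$, let $\theta_\alpha$ be $1$ or a coefficient of $x_\alpha$. The finitely many functions $I^2\prod\theta_\alpha^r$ are regular on $V$, hence integral over $\Q[\A^{12}]$. A fixed integer $C>0$ times any of them is therefore integral over $\Z[\A^{12}]$, and takes an integer value at $z$.

At each prime choose the $\theta_\alpha$ with the largest denominators. We see that the non-zero integer $CI(z)^2$ is divisible by $\prod_{\alpha\in\Sigma}\den(x_\alpha)^r$. Thus
\[
r\sum_{\alpha\in\Sigma}\ell(\alpha)\le\log|I(z)|+O(1).
\]
On the other hand, $I$ is bounded above every bounded subset of $\A^{12}(\C)$. Applying $g=\operatorname{diag}(e^{-M_0},e^{-M_\infty})$ gives $|I(z)|\ll e^{2r(M_0+M_\infty)}$. As there are only finitely many frames, the proposition follows.
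\end{proof}

The two configurations are linked by the following observation.

\begin{Lemma}\label{lem:hit}
Let $T=-T$ be a set of roots of $E_8$ which meets every subsystem $A_4$. Then some frame has four of its roots in $T$.
\end{Lemma}

\begin{proof}
Pick $\alpha_1\in T$. Its orthogonal complement $E_7$ contains an $A_4$, so we can pick $\alpha_2\in T$ orthogonal to $\alpha_1$. The roots orthogonal to both form a system $D_6=\{\pm e_i\pm e_j\}$.

Suppose that $T\cap D_6$ contains no two orthogonal roots. Then any two non-proportional members share exactly one index. So either some index occurs in all members, or $T\cap D_6$ consists of three pairs $\pm\alpha$, supported on the edges of a triangle, say on $\{1,2,3\}$.

In the first case, an $A_4$ on the other five indices avoids $T$. In the second case, take the system
\[
\{\epsilon_ie_i-\epsilon_je_j:\ 2\le i\ne j\le6\},
\]
with signs chosen so that $\epsilon_2e_2-\epsilon_3e_3\notin T$. It avoids $T$ as well. Both cases contradict the assumption, so $T\cap D_6$ contains two orthogonal roots.

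Any two orthogonal roots of $D_6$ extend to six, by choosing a suitable pairing of the indices and taking both signs. Together with $\alpha_1,\alpha_2$ this gives the frame.
\end{proof}

\section{Surfaces over the integers}\label{s:proof}

\begin{Proposition}\label{prop:runge}
Let $X$ be as in Theorem \ref{thm2}. Suppose that $X$ has multiple fibres of multiplicities $m_0\ge3$ and $m_\infty\ge2$, over $v_0$ and $v_\infty$. Then $(J,v_0,v_\infty)$ belongs to a finite set.
\end{Proposition}

\begin{proof}
The sections $v_0,v_\infty$ of $\PP^1_\Z$ are disjoint, so we may assume that $v_0=(1,0)$ and $v_\infty=(0,1)$. Let $h_0,h_\infty$ be their invariants from Section \ref{s:den}. Put
\[
L=\min_{A_4\subset E_8}\ \max_{\alpha\in A_4}\ell(\alpha),
\]
and
\[
M_0=\max(h_0,L/2),\qquad M_\infty=\max(h_\infty,L),\qquad M=M_0+M_\infty .
\]

By Proposition \ref{prop:den}(i), an $A_4$ attaining the minimum satisfies the hypothesis of Lemma \ref{lem:A4}. So Proposition \ref{prop:frame} applies, and every frame $\Sigma$ has
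\begin{equation}\label{eq:fr}
\sum_{\alpha\in\Sigma}\ell(\alpha)\le2M+O(1).
\end{equation}

We use \eqref{eq:fr} twice. First, the set $\{\alpha:\ell(\alpha)\ge L\}$ meets every $A_4$. Since $\ell\geq0$, Lemma \ref{lem:hit} gives
\[
L\le M/2+O(1).
\]
Secondly, averaging over all frames gives $\bar\ell\le M/4+O(1)$. By Proposition \ref{prop:den}(ii),
\[
h_0\le\tfrac5{16}M+O(1),\qquad h_\infty\le\tfrac58M+O(1).
\]
Altogether,
\[
M\le\Big(\max\big(\tfrac5{16},\tfrac14\big)+\max\big(\tfrac58,\tfrac12\big)\Big)M+O(1)=\tfrac{15}{16}M+O(1).
\]
Hence $M$ is bounded, and so are the non-negative numbers $M_0$ and $M_\infty$. By Lemma \ref{lem:A4}, the integral forms $A$ and $B$ have bounded coefficients.
\end{proof}

\begin{Example}[type $(2,3)$, continued]
In Example \ref{ex1} we have $h_0=\log|a|$ and $h_\infty=\frac12\log|b|$ for non-zero $a,b$. So the proposition bounds $a$ and $b$ along with all other coefficients. For two double fibres the factor $\frac{15}{16}$ would become $\frac54$. This is why the base change construction is needed over $\Z$ as well.
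\end{Example}

\subsection{Proof of Theorem \ref{thm2}}

By \cite{Fo93,Ab90}, the surface has $p_g=q=0$, so it is of some type $(m_1,\dots,m_k)$. Lemma \ref{lem:Z} shows that Proposition \ref{prop:fib} applies, and Summary \ref{sum} bounds $k$ and the $m_i$.

Take any two multiple fibres. If both multiplicities are even, then $(J,v_i,v_j)$ lies in a finite set by Proposition \ref{prop:K3}. Otherwise one multiplicity is at least $3$, and the same holds by Proposition \ref{prop:runge}. Lemma \ref{lem:rec} completes the proof. \hfill$\Box$

\begin{Remark}
Irreducibility of the fibres is used in an essential way in Section \ref{s:roots}. If a root of $\Sigma$ lies in the lattice spanned by fibre components, then $I(z)=0$ and Step 3 gives nothing. The surfaces with reducible fibres would need other invariants.
\end{Remark}

\end{document}
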